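\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathbf E}
\newcommand{\psum}{\sideset{}{'}\sum}

\title{The Critical Exponent of a Euclidean Rhythm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine et al.\ proved that, among rhythms with $k$ onsets and timespan $n$, the Euclidean rhythm uniquely maximizes the sum of the chordal distances between onsets. The same is known for every strictly concave function of arc length, and hence for the $\alpha$th power of chordal distance when $0<\alpha\le1$. We treat the nonconcave range $1<\alpha<2$, for all $k$ and $n$. The Euclidean rhythm remains the unique maximizer for a while, and then loses. The change takes place at $\alpha=1+\beta+O(\beta^{7/6})$, where $\beta$ is given by an explicit formula in the numbers that Euclid's algorithm computes from $n$ and $k$. In particular, a family of Euclidean rhythms with $k\le n/2$ is optimal for a common exponent in $(1,2)$ if and only if the quotients in Euclid's algorithm, other than the first, are bounded.
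\end{abstract}

\section{Introduction}

The Bulgarian \emph{kopanitsa} \texttt{[x.x.x.x.x..]} and the pattern \texttt{[x.x.x..xx..]} both place five onsets on eleven pulses. Which is more even? If we draw the pulses on a circle and add the lengths of all chords between onsets, the first wins. If we raise each length to the power $3/2$ before adding, the second wins. This paper locates the exponent at which such a reversal occurs.

A \emph{rhythm} with $k$ onsets and timespan $n$ is a $k$-element set $R\subseteq\Z_n$. Its \emph{$\alpha$-evenness} is
\[
S_\alpha(R)=\sum_{\{x,y\}\subseteq R}\bigl|e^{2\pi ix/n}-e^{2\pi iy/n}\bigr|^\alpha .
\]
The \emph{Euclidean rhythm} is, up to rotation, the maximally even set $E(k,n)=\{\lfloor in/k\rfloor:0\le i<k\}$ of Clough and Douthett~\cite{CD}. Demaine, Gomez-Martin, Meijer, Rappaport, Taslakian, Toussaint, Winograd, and Wood \cite[Theorem~4.1]{DGM} show that its rotations are the only maximizers of $S_1$.

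\paragraph{Concave Measures.}
Their conclusion holds for every strictly concave function of arc length. In the language of convex repulsive potentials, this goes back to Hubbard~\cite{Hub} and to Pokrovsky and Uimin~\cite{PU}. On a cycle it is due to Douthett and Krantz~\cite{DK}, with another proof by Bushaw, Cody, and Leffler~\cite{BCL}. Recently, Shi and Xue~\cite{SX} treated invariant measures, and Zhang~\cite{Zh} treated products of cycles. These results rest on writing the objective as a sum of terms that the even configuration optimizes separately. J\k{e}drzejewski and Mi\k{e}kisz~\cite{JM} study lattice gases in which convexity fails at the shortest distances.

Some hypothesis on the measure is needed. For example, squared geodesic distance, suggested in a remark in~\cite{DGM}, gives $52$ for $\{0,1,4,5\}\subset\Z_8$ and only $48$ for $E(4,8)$. In fact, for prime $n$, only concave measures work for every $k$ (Corollary~\ref{cor:prime}). A theorem that goes beyond concavity must therefore depend on $k$.

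\paragraph{Beyond Concavity.}
If the onsets may lie anywhere on the circle, the regular polygon maximizes $S_\alpha$ throughout the range $0<\alpha<2$; see \cite[Theorem~1.2]{CK}. On $\Z_n$, concavity is available only while $\alpha\le1+O(n^{-2})$. For fixed $\alpha>1$, it fails at a positive proportion of all distances.

Theorem~\ref{thm:main} describes the range $1<\alpha<2$. Suppose that $k\le n/2$ and that $k$ does not divide $n$, and write $n/k=[a_0;a_1,\dots,a_r]$ with $a_r\ge2$. Put
\begin{equation}\label{eq:A}
A=\begin{cases}
\max\{a_1,\dots,a_{r-1},a_r^2\}&\text{if }\gcd(k,n)=1,\\
\max\{a_1,\dots,a_{r-1},a_r\}&\text{otherwise.}
\end{cases}
\end{equation}
We prove that $E(k,n)$ is the unique maximizer for $1<\alpha\le1+c/A$, and is not a maximizer for $1+C/A\le\alpha<2$, where $c$ and $C$ are absolute constants. We also find the exact leading term of the threshold as $A\to\infty$, uniformly in $k$ and $n$. For example, the Fibonacci rhythms $E(2,5),E(3,8),E(5,13),\dots$ are all optimal up to one fixed exponent larger than~$1$. We do not optimize the constants, and for bounded $A$ we determine the threshold for $\alpha-1$ only up to a constant factor.

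Section~\ref{sec:euclid} defines the threshold. Section~\ref{sec:defs} expresses the evenness lost by a rhythm as a sum over the inversions of a diagram. Some of the terms are negative when $\alpha>1$, and Section~\ref{sec:even} decides when the others can pay for them.

\section{Euclid's Algorithm and the Critical Exponent}\label{sec:euclid}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are also absolute.

Complementation changes $S_\alpha$ by an amount that depends only on $n$, $k$, and $\alpha$, and it preserves Euclidean rhythms. So it suffices to consider $2\le k\le n/2$. Let $g=\gcd(k,n)$. Starting from $t_{-1}=n$, $t_0=k$, $q_{-1}=0$, and $q_0=1$, Euclid's algorithm computes
\[
a_i=\lfloor t_{i-1}/t_i\rfloor,\qquad t_{i+1}=t_{i-1}-a_it_i,\qquad q_{i+1}=q_{i-1}+a_iq_i ,
\]
and stops with $t_r=g$ and $t_{r+1}=0$. We have $q_i\ge2$ for $i\ge1$. The identity $q_{i+1}t_i+q_it_{i+1}=n$ gives $a_i\le n/(q_it_i)\le a_i+2$.

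For $q\ge2$, let
\[
\kappa(q)=(q+1)\log(q+1)-2q\log q+(q-1)\log(q-1)=\int_{-1}^1\frac{1-|s|}{q+s}\,ds .
\]
This function is decreasing, and $1\le q\kappa(q)\le4/3$. Define
\begin{equation}\label{eq:beta}
\beta_i=\frac{\pi}{n\,\kappa(q_i)}\left(\cot\frac{\pi}{2t_i}+\frac{\pi q_i}{n}\right),
\qquad \beta=\min_{1\le i\le r}\beta_i ,
\end{equation}
with $\beta=\infty$ if $k$ divides $n$. Since $t/2\le\cot(\pi/2t)\le2t/\pi$ for $t\ge2$,
\begin{equation}\label{eq:size}
\beta_i\asymp q_it_i/n\asymp1/a_i\quad\text{if }t_i\ge2,\qquad
\beta_i\asymp(q_i/n)^2\asymp1/a_i^2\quad\text{if }t_i=1 .
\end{equation}
Thus $\beta\asymp1/A$, with $A$ as in~\eqref{eq:A}. When $q_i$, $t_i$, and $a_i$ are all large, $\beta_i\sim2/a_i$.

\section{Definitions and Notation}\label{sec:defs}

Write $\|x\|$ for the distance from $x$ to the nearest integer, $x_+=\max\{x,0\}$, and $\sigma(x)=|\sin\pi x|$. The definitions below make sense for all $1\le k<n$.

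\paragraph{The Cylinder.}
The lattice $\Lambda=\{(m,j)\in\Z^2:j\equiv km\pmod n\}$ has determinant $n$. Let $X=\Lambda/\Z(n,0)$. An element $v=(m,j)$ has \emph{height} $j(v)=j$, \emph{position} $x(v)=m/n\in\R/\Z$, and \emph{width} $|v|=\|m/n\|$. Functions on $\Z_n$ and on $\R/\Z$ are applied to $v$ through $m$ and $x(v)$, respectively. The heights are the multiples of $g$. Each is shared by a \emph{layer} of $g$ equally spaced points.

A \emph{type} is an element $v=(m,j)\in X$ with $j\ge0$; we lift it to $\Lambda$ so that $|m|\le n/2$. Its \emph{size} is $\ell(v)=j+g$. At most $L$ types have size at most $L$.

Let $u=(m_0,t)$ be a primitive vector of $\Lambda$ with $t>0$. The map $\det(\cdot,u)$ sends $\Lambda$ onto $n\Z$. Hence
\begin{equation}\label{eq:psi}
\psi_u(m,j)=\frac mn-\frac jt\cdot\frac{m_0}n
\end{equation}
is a homomorphism from $X$ onto $\frac1t\Z/\Z$ with kernel $\Z u$. Its $t$ fibers are called \emph{rows}. Each row has exactly one point in every half-open interval of heights of length~$t$.

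For $k\le n/2$, the vectors $v_i=((-1)^iq_i,t_i)$, $0\le i\le r$, are primitive in $\Lambda$. Legendre's theorem says that a reduced fraction with denominator $q$ at distance less than $1/(2q^2)$ from $k/n$ is a convergent \cite[Theorem~19]{Kh}. Therefore every primitive $(m,t)$ with $t>0$ and $0<|m|t<n/2$ is one of the~$v_i$.

\paragraph{Diagrams and Inversions.}
Given a rhythm $R$, choose $H:\Z_n\to\Z$ with $H(0)\in n\Z$ and $H(m)-H(m-1)=k-n\one_R(m)$. The set $\Omega=\{(m,j)\in X:j\le H(m)\}$ is a \emph{diagram} of~$R$. Its points are \emph{beads}, and the other points of $X$ are \emph{holes}.

An \emph{inversion} is a pair $(p,p')$ of a hole $p$ and a bead $p'$ with $j(p)\le j(p')$. Its type is $p'-p$. Its \emph{multiplicity} is $\frac12$ if the two heights agree, and $1$ otherwise. Let $N(v)$ be the number of inversions of type $v$, and put
\[
\Phi(V,\Omega)=\psum_vV(v)N(v),
\]
where the prime means that terms of height $0$ are halved. For any types $v$ and $v'$,
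\begin{equation}\label{eq:tri}
N(v+v')\le N(v)+N(v'),
\end{equation}
because if $p$ is a hole and $p+v+v'$ is a bead, then $p+v$ forms an inversion with one of them.

A nonempty subset of $X$ whose heights are bounded above is a diagram if and only if it has no inversions of types $(1,k)$ and $(-1,n-k)$. Indeed, these types sum to $(0,n)$, so the condition says that each column is closed downwards and that the tops of consecutive columns differ by $k$ or $k-n$. By~\eqref{eq:tri}, every inversion of a diagram has $|m|\ge2$, and no inversion has a multiple of $v_0=(1,k)$ as its type.

The diagrams without inversions are the sets $\{j\le j_1\}$. They are translates of one another, and they belong to the rhythms $\{\lfloor(in+j_1)/k\rfloor+1:0\le i<k\}$, which are the rotations of $E(k,n)$.

For $g=1$, this construction is Anderson's correspondence with simultaneous core partitions~\cite{An}, and inversions correspond to hooks; see also~\cite{Jo}. The next lemma refines the usual expansion of an energy into counts of onsets in windows, found for instance in \cite[Lemma~3.1]{SX}.

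\begin{lemma}\label{lem:inv}
Let $f:\Z_n\to\R$ be even. Put $S^f(R)=\sum_{\{x,y\}\subseteq R}f(x-y)$, summed over pairs of distinct onsets, and $w(m)=2f(m)-f(m-1)-f(m+1)$. If $\Omega$ is a diagram of $R$, then
\[
S^f(E(k,n))-S^f(R)=\Phi(w,\Omega).
\]
\end{lemma}

\begin{proof}
Let $h=H/n$, fix $m\ne0$, and put $d=h(x+m)-h(x)$. The inversions between columns $x$ and $x+m$ have total multiplicity $d^2/2$ if $d\in\Z$, and $\lfloor d\rfloor(\lfloor d\rfloor+1)/2$ otherwise. Since $d\equiv km/n\pmod1$, this is $d^2/2$ plus an affine function of $d$ that does not depend on $x$ or $R$. Also $\sum_xd=0$ and $\sum_mw(m)=0$. So, up to a constant independent of $R$, the value $\Phi(w,\Omega)$ is
\[
\frac14\sum_{x,y}w(x-y)(h(x)-h(y))^2=-\frac12\sum_{x,y}w(x-y)h(x)h(y).
\]
Summation by parts turns this into $-\frac12\sum_{x,y}f(x-y)(\one_R(x)-\frac kn)(\one_R(y)-\frac kn)$, which is $-S^f(R)$ plus a constant. Taking $R=E(k,n)$ identifies the constant.
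\end{proof}

\begin{corollary}\label{cor:prime}
Let $n$ be prime. Then $E(k,n)$ maximizes $S^f$ for every $k$ if and only if $w(m)\ge0$ for $2\le m\le n-2$.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:inv}. Conversely, given $m$, choose $k$ with $km\equiv1\pmod n$. Then $\{j\le-1\}\cup\{j=1\}$ is a diagram whose only inversion has type $(m,1)$.
\end{proof}

\paragraph{The Kernel.}
From now on, $\alpha=1+\delta$ with $0<\delta<1$. Let
\[
U=\frac\delta\alpha\,\sigma^{\delta-1}-\sigma^\alpha,
\qquad\text{so that}\qquad(\sigma^\alpha)''=\pi^2\alpha^2U .
\]
The derivative of $\sigma^\alpha$ is absolutely continuous, so $\int_0^1U=0$. Differentiating twice more gives
\begin{equation}\label{eq:U2}
\frac{U''}{\pi^2}=\frac{\delta(1-\delta)(2-\delta)}\alpha\,\sigma^{\delta-3}-\frac{2\delta(1+\delta^2)}\alpha\,\sigma^{\delta-1}+\alpha^2\sigma^\alpha .
\end{equation}
For a function $\phi$ on $\R/\Z$, write
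\[
\overline\phi(m)=\int_{-1}^1(1-|s|)\,\phi\Bigl(\frac{m+s}n\Bigr)\,ds .
\]
For $f(m)=(2\sigma(m/n))^\alpha$, we have $w=-2^\alpha\pi^2\alpha^2n^{-2}\,\overline U$. Thus
\begin{equation}\label{eq:sign}
S_\alpha(E(k,n))-S_\alpha(R)\quad\text{has the sign of}\quad\Phi(-\overline U,\Omega).
\end{equation}

\section{Even Rhythms Beyond Concavity}\label{sec:even}

\subsection{Characterization}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all integers $2\le k\le n/2$ and all $1<\alpha<2$, with $\beta$ given by~\eqref{eq:beta}.
\begin{enumerate}
\item[\textup{(A)}] If $\alpha-1\le c\min\{1,\beta\}$, or if $\alpha-1\le(1-C\beta^{1/6})\beta$, then the rotations of $E(k,n)$ are the only rhythms with $k$ onsets and timespan $n$ that maximize $S_\alpha$.
\item[\textup{(B)}] If $\alpha-1\ge(1+C\beta^{1/6})\beta$, then $E(k,n)$ does not maximize $S_\alpha$.
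\end{enumerate}
\end{theorem}

Together with~\eqref{eq:size}, this gives the following dichotomy.

\begin{corollary}
Consider a family of pairs $(k,n)$ with $2\le k\le n/2$. If the quotients $a_1,\dots,a_r$ are bounded over the family, then there is an $\alpha_0>1$ such that every $E(k,n)$ uniquely maximizes $S_\alpha$, up to rotation, for all $1<\alpha\le\alpha_0$. Otherwise, for each $\alpha\in(1,2)$, infinitely many of them fail to maximize $S_\alpha$.
\end{corollary}

We prove (B) in Section~\ref{sec:B} with an explicit rhythm. Part (A) takes three steps. Section~\ref{sec:pay} proves that $\Phi$ is positive for a kernel from which most of the negative part has been cut away. Section~\ref{sec:trunc} bounds the cost of discarding distant inversions. Section~\ref{sec:finish} discards them in such a way that the kernel of the first step is what remains.

\subsection{A Rhythm That Beats the Euclidean Rhythm}\label{sec:B}

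By enlarging the constant in (B), we may assume that $\beta$ is as small as we wish. Choose $i$ with $\beta_i=\beta$, and write $q=q_i$, $t=t_i$, and $\lambda=qt/n$. By~\eqref{eq:size}, $\lambda$ is small and $a_i\ge2$.

Let $B$ be the set of $t$ points with $-t<j\le0$, and let
\[
\Omega=\{j\le-t\}\cup(B+v_i).
\]
Its inversions are the pairs $(p,p'+v_i)$ with $p,p'\in B$. Their types have heights strictly between $0$ and $2t$, and $2t\le t_{i-1}\le k\le n-k$. So $\Omega$ is a diagram. By~\eqref{eq:sign}, it suffices to prove that $Z(U)>0$, where
\[
Z(\phi)=\frac1t\sum_{p,p'\in B}\overline\phi(p'-p+v_i).
\]

\begin{lemma}\label{lem:Z}
Let $t\ge2$, and let $\phi$ be even with $|\phi''(x)|\le K\|x\|^{\delta-3}$ for $x\ne0$. Then
\begin{align}
Z(\phi)&=\overline\phi(q)+\sum_{a=1}^{t-1}\phi(a/t)+O(K\lambda^2t^{1-\delta}),\label{eq:Z1}\\
\sum_{a=1}^{t-1}\phi(a/t)&=t\int_{\|x\|\ge1/(2t)}\phi+O(Kt^{1-\delta}).\label{eq:Z2}
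\end{align}
\end{lemma}

\begin{proof}
The pairs with $p=p'$ contribute $\overline\phi(q)$. For each $a\ne0$, there are $t$ pairs with $\psi_{v_i}(p'-p)=a/t$. By~\eqref{eq:psi}, they evaluate $\phi$ at the points $a/t+\zeta$, where
\[
\zeta=(-1)^i\,\frac qn\Bigl(1+\frac{j(p')-j(p)}t\Bigr)+\frac sn,\qquad|\zeta|\le\frac{3\lambda}t .
\]
These pairs define a permutation of $B$, so the mean of $\zeta$ over the pairs and over $s$ is $(-1)^iq/n$, whatever $a$ is. Since $\sum_a\phi'(a/t)=0$, the linear terms in Taylor's formula cancel. The remainders total $O\bigl(K(\lambda/t)^2\sum_a\|a/t\|^{\delta-3}\bigr)$, which proves~\eqref{eq:Z1}. Equation~\eqref{eq:Z2} is the midpoint rule, whose error is $O\bigl(Kt^{-2}\sum_a\|a/t\|^{\delta-3}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(B)}]
For $|x-q/n|\le1/n$, we have $\sigma(x)\le\pi x$ and $\pi x\ge\lambda/t$. Hence
\begin{equation}\label{eq:spike}
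\overline U(q)\ge\frac\delta\alpha\Bigl(\frac\lambda t\Bigr)^\delta\,\frac{n\kappa(q)}\pi-\frac{\pi\lambda}t .
\end{equation}

\textbf{Case 1.} $t=1$: Here $Z(U)=\overline U(q)$ and $\beta\asymp\lambda^2$. If $\delta>50\lambda^2$, then $\sigma^2\le(3\pi\lambda/2)^2<\delta/\alpha$ on the range of integration, so $U>0$ there. Otherwise $\lambda^\delta/\alpha=1-O(\beta^{1/6})$. The right side of~\eqref{eq:spike} equals $\pi\lambda\bigl(\lambda^\delta\delta/(\alpha\beta)-1\bigr)$, which is then positive.

\textbf{Case 2.} $t\ge2$ and $\delta\ge C_1\lambda$, for a large absolute constant $C_1$: Let $\phi(x)=U(x)-\frac12\cos2\pi x$. The cosine contributes a positive multiple of $\cos(2\pi q/n)\,|\sum_{p\in B}e^{2\pi ix(p)}|^2$ to $Z(U)$, so $Z(U)\ge Z(\phi)$. The function $\phi$ has mean zero, and it vanishes identically when $\delta=1$. From~\eqref{eq:U2} and $|\sigma^{\delta-1}-1|\le(1-\delta)\sigma^{\delta-2}$, we see that Lemma~\ref{lem:Z} applies with $K=O(1-\delta)$, and that
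\[
\phi(x)=\frac\delta\alpha(\pi\|x\|)^{\delta-1}-\frac12+O(1-\delta).
\]
Using the convexity of $x^{\delta-1}$ to bound $\overline\phi(q)$, we obtain
\begin{align*}
Z(\phi)&\ge\overline\phi(q)-t\int_{\|x\|<1/(2t)}\phi-C(1-\delta)t^{1-\delta}\\
&\ge\frac{(\pi/t)^{\delta-1}}\alpha\bigl(\delta\lambda^{\delta-1}-2^{1-\delta}\bigr)-C(1-\delta)t^{1-\delta}.
\end{align*}
So it suffices that $\delta\lambda^{\delta-1}>1+C(1-\delta)$. The function $\log(\delta\lambda^{\delta-1})$ is concave in $\delta$ and vanishes at $\delta=1$. For small $\lambda$, it is at least $\log C_1-1$ at $\delta=C_1\lambda$. It is therefore at least $(\log C_1-1)(1-\delta)$ in between, which is enough when $C_1$ is large.

\textbf{Case 3.} $t\ge2$ and $\delta<C_1\lambda$: Now $\delta\asymp\lambda\asymp\beta$. Apply~\eqref{eq:Z2} to $U+\sigma$, for which $K=O(\delta)$. This function has mean $2/\pi$, and
\[
t\int_{\|x\|<1/(2t)}(U+\sigma)=\frac2\pi t^{1-\delta}(1+O(\delta)),\qquad
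\sum_{a=1}^{t-1}\sigma(a/t)=\cot\frac\pi{2t}.
\]
Hence
\[
\sum_{a=1}^{t-1}U(a/t)=\Bigl(\frac{2t}\pi-\cot\frac\pi{2t}\Bigr)-\frac2\pi t^{1-\delta}+O(\delta t^{1-\delta})
\ge-t^{-\delta}\cot\frac\pi{2t}-C\delta t^{1-\delta},
\]
where we multiplied the nonnegative bracket by $t^{-\delta}\le1$. Now apply~\eqref{eq:Z1} to $U$ with $K=O(1)$, and use~\eqref{eq:spike} and $\beta n\kappa(q)/\pi\ge\cot(\pi/2t)\ge t/2$. This gives
\[
Z(U)\ge t^{-\delta}\cot\frac\pi{2t}\,\Bigl((1-C\beta^{1/6})\frac\delta\beta-1-C\beta^{1/6}\Bigr),
\]
which is positive when the constant in (B) is large enough.
\end{proof}

\subsection{Paying for Narrow Inversions}\label{sec:pay}

For the rest of the paper, put
\[
\eps=\delta^{1/6},\qquad\xi=\eps^2,\qquad\Theta=\delta^{-4},
\]
and assume that
\begin{equation}\label{eq:hyp}
\delta\le(1-C_0\eps)\beta .
\end{equation}
Here $C_0$ is a large absolute constant, and $\delta$ is sufficiently small in terms of $C_0$. The other constants do not depend on $C_0$. Either hypothesis of (A), with suitable constants, implies these assumptions.

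A type $v$ is \emph{narrow} if $|v|<2\xi$, and \emph{wide} otherwise. Let
\[
G(\Omega)=\psum_{v\text{ wide}}\sigma(v)N(v),\qquad
\mathcal S=\Bigl\{v\text{ narrow}:|v|\le\max\Bigl\{\frac{8\Theta}{\ell(v)},\frac{2\Theta}k\Bigr\}\Bigr\}.
\]
For an absolute constant $C_2$, fixed in Section~\ref{sec:finish}, and a type $v=(m,j)$ with $|m|\ge2$, define
\[
W(v)=(1-C_2\eps)\sigma(v)-\frac{C_2\delta}\xi\,\one[v\text{ narrow}]-(1+C_2\eps)\frac{\delta n\kappa(|m|)}\pi\,\one[v\in\mathcal S].
\]

We need two ways to charge narrow inversions to wide ones. The first applies to almost every type, but loses a constant factor.

\begin{lemma}\label{lem:crude}
Let $\mathcal V$ be a set of types with $0<|v|\le1/8$, none of which is a multiple in $\Lambda$ of a vector of height~$1$. Suppose that $b\ge0$ and that
\[
\sum_{v\in\mathcal V,\ L\le\ell(v)\le20L}b(v)\le KL\qquad\text{for all }L>0 .
\]
Then $\sum_{v\in\mathcal V}b(v)N(v)\le CK\,G(\Omega)$.
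\end{lemma}

\begin{proof}
Fix $v\in\mathcal V$, of height $j$ and size $\ell$. We first find at least $\ell/6$ ways to write $v=v'+v''$ with types $v',v''$ of width at least $1/8$.

If $j=0$, then $g\ge2$, and at least $g/3$ types $v'$ of height $0$ have width at least $1/4$. If $j>0$, write $v=du$ with $u$ primitive of height $t\ge2$. At least a third of the $j$ types $v'$ of height less than $j$ have $\|\psi_u(v')\|\ge1/4$. By~\eqref{eq:psi}, both $v'$ and $v-v'$ then have width at least $1/4-|v|\ge1/8$. Since $j\ge\ell/2$, the claim follows.

At most $\ell/10$ of these decompositions have a part of size less than $\ell/20$. Averaging~\eqref{eq:tri} over the others gives
\[
N(v)\le\frac C\ell\sum_{|v'|\ge1/8,\ \ell/20\le\ell(v')\le\ell}N(v').
\]
Multiply by $b(v)$, sum over $v$, and apply the hypothesis with $L=\ell(v')$.
\end{proof}

The second way is asymptotically lossless. Its proof uses a directed form of the hypermetric inequalities for cuts~\cite{DL}.

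\begin{lemma}\label{lem:sharp}
Let $u=(m_0,t)$ be primitive, with $t\ge2$ and $|m_0|t/n\le\eps^5$. Then
\[
\cot\frac\pi{2t}\,\sum_{d\ge1}(1-d\eps^2)_+N(du)\le(1+C\eps)\psum_{\substack{v\text{ wide}\\ \eps t\le\ell(v)\le2t/\eps^2}}\sigma(v)N(v).
\]
\end{lemma}

\begin{proof}
Take two rows of $u$ and a half-open interval of heights of length $t/\eps^2$. List the points of the two rows in this interval by increasing height. If heights are tied, always put the same row first. The list alternates between the rows. Let $\omega_s=1$ if its $s$th point is a bead, and $\omega_s=0$ otherwise. Put $\Delta=\sum_s(-1)^{s+1}\omega_s$. Expanding the square gives
\[
-\sum_{s<s'}(-1)^{s+s'}(1-\omega_s)\omega_{s'}=\frac{\Delta^2-\Delta}2\ge0 .
\]
Average this over the two ways of breaking ties. It then says that, within the interval and counting with multiplicity, there are at least as many inversions between the two rows as within them.

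For $a\in\frac1t\Z/\Z$, let
\[
I(a)=\psum_{\psi_u(v)=a}\bigl(1-\eps^2j(v)/t\bigr)_+N(v).
\]
Integrate the preceding inequality over all positions of the interval, and sum over the $t$ ordered pairs of rows that differ by $a\ne0$. The result is $I(a)+I(-a)\ge2I(0)$.

Call $a$ \emph{good} if $\|a\|\ge\eps$ and no type $v$ of size less than $\eps t$ has $\psi_u(v)=\pm a$. The good classes form a symmetric set that omits at most $4\eps t$ nonzero classes. Hence
\[
\sum_{a\text{ good}}\sigma(a)I(a)\ge I(0)\Bigl(\cot\frac\pi{2t}-4\eps t\Bigr)\ge(1-8\eps)\,I(0)\cot\frac\pi{2t}.
\]
A type $v$ that contributes to a good $I(a)$ has $\eps t\le\ell(v)\le2t/\eps^2$. By~\eqref{eq:psi}, it also has $\|x(v)-a\|\le\eps^3$. So it is wide, and $\sigma(a)\le(1+C\eps)\sigma(v)$.
\end{proof}

\begin{lemma}\label{lem:pay}
Every diagram satisfies $\Phi(W,\Omega)\ge\eps\,G(\Omega)$. If $\Omega$ has an inversion, then $\Phi(W,\Omega)>0$.
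\end{lemma}

\begin{proof}
Write $G=G(\Omega)$. The wide types contribute $(1-C_2\eps)G$. Write each narrow type $v=(m,j)$ with $N(v)>0$ as $du$, where $d\ge1$ and $u$ is primitive of height $t\ge0$.

\textbf{Case 1.} $t=1$: By Legendre's theorem, $u=v_r$, and $r\ge1$ because $k\ge2$. By~\eqref{eq:hyp},
\[
\frac{\delta n\kappa(|m|)}\pi\le(1-C_0\eps)\frac{\pi q_r}n\le(1-C_0\eps)\pi|v| .
\]
Also $\delta\le\beta_r\le\pi^2|v|^2$, so $\delta/\xi=\eps\sqrt\delta\le\eps\pi|v|$. Since $\sigma(v)\ge(1-C\eps)\pi|v|$, we have $W(v)>0$.

\textbf{Case 2.} $t\ge2$ and $j|u|\le\eps^5$: Again $u=v_i$ for some $i$, and $i\ge1$ because $N(v)>0$. By~\eqref{eq:size}, $t|u|\ge c\delta$, and so $d\le C/\eps$. Since $n\kappa(q_i)\ge1/|u|\ge\eps^{-5}$, hypothesis~\eqref{eq:hyp} gives
\[
-W(v)\le(1+C\eps)\frac{\delta n\kappa(q_i)}\pi\le(1+C\eps)(1-C_0\eps)\cot\frac\pi{2t}.
\]
Apply Lemma~\ref{lem:sharp} to each $u$ that occurs. Two such vectors $u,u'$, of heights $t\le t'$, are linearly independent, so $1\le t|u'|+t'|u|\le2\eps^5t'/t$. Thus their ranges of sizes in that lemma are disjoint. All types in this case together contribute at least $-(1+C\eps)(1-C_0\eps)G$.

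\textbf{Case 3.} All other narrow types: Here $-W(v)\le C\delta\,b(v)$, where
\[
b(v)=\frac1\xi+\frac{\one[v\in\mathcal S]}{|v|}\le\frac3{|v|}.
\]
We show that $\sum b(v)N(v)\le C\eps^{-5}G$, so that these types contribute at least $-C\eps G$.

First consider the types with $|m|\le m_*=\lfloor n/(4k)\rfloor$, assuming $m_*\ge2$. For $1\le m\le m_*$, let $N_m$ be the number of inversions with first coordinate $\pm m$; none has height $0$. By the count in the proof of Lemma~\ref{lem:inv}, a window of $m$ pulses that contains $s$ onsets contributes $\binom s2$ to $N_m$. So $N_m$ is the sum of $(m-e)_+$ over all pairs of onsets, where $e$ is their geodesic distance. Hence $N_m/m$ is nondecreasing, and
\[
\sum_{|m|\le m_*}b(v)N(v)\le3n\sum_{m=1}^{m_*}\frac{N_m}m\le3nN_{m_*}.
\]
Apart from $m_*v_0$, which carries no inversions, the types with $|m|=m_*$ have height at least $3n/4$. At most $CL/n$ of them have size at most $20L$. None is a multiple of a vector of height $1$, because $j>|m|>0$. Lemma~\ref{lem:crude} now gives $nN_{m_*}\le CG$.

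Next consider the types with $|v|>1/(4k)$. We verify the hypothesis of Lemma~\ref{lem:crude} with $K=C\eps^{-5}$. Fix $L$ with $20L\ge g$, and consider the nested rectangles $[-yn,yn]\times[-20L,20L]$ for $y>0$. By Pick's theorem, such a rectangle contains at most $CyL$ points of $\Lambda$ if it contains two linearly independent ones. In the remaining rectangles, all lattice points lie on one common line through the origin. The horizontal axis contributes at most $2yg\le CyL$ nonzero points in any case. So, after setting aside the multiples of at most one primitive vector $u$ of positive height, at most $CyL$ types have $\ell(v)\le20L$ and $0<|v|\le y$, for every $y>0$.

Among the types not set aside, the terms $1/\xi$ therefore total at most $CL$. Those in $\mathcal S$ have width in $[c/L,\,8\Theta/L]$ or in $[1/(4k),\,2\Theta/k]$. These ranges are covered by $O(\log\Theta)$ dyadic intervals, each of which contributes at most $CL$ to $\sum1/|v|$. Note that $\log\Theta\le\eps^{-5}$.

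The multiples $du$ that were set aside, belong to Case 3, and have size in $[L,20L]$ satisfy $L/2\le dt\le20L$ and $dt|u|>\eps^5$. Thus $1/|u|\le20L\eps^{-5}$ and $\sum1/d\le C$. They contribute at most $C\eps^{-5}L$, as required.

Adding the cases gives $\Phi(W,\Omega)\ge(C_0-C)\eps G\ge\eps G$, with strict inequality if Case 1 occurs. If there is any other inversion, then $G>0$, either directly or by Lemma~\ref{lem:crude}.
\end{proof}

\subsection{Truncating a Diagram}\label{sec:trunc}

For $0<y\le1/2$, define the tent $\tau_y(x)=(y-\|x\|)_+$ and put $T_y=\tau_y-y^2$. The tent is the autocorrelation of an arc, so $T_y$ has mean zero and nonnegative Fourier coefficients. Convolution with another tent preserves this property. Hence $\overline{T_y}$ is positive semidefinite on $\Z_n$. Put
\[
D_y(J)=\frac1\delta\sqrt{\frac Jy}+\frac J{ky}.
\]
The following estimate is of Denjoy--Koksma type.

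\begin{lemma}\label{lem:disc}
Let $B$ be a union of consecutive layers with at most $J$ points, where $Jy\ge1$. Then, for every $x$,
\[
\Bigl|\sum_{p\in B}T_y(x(p)-x)\Bigr|\le Cy^2D_y(J).
\]
\end{lemma}

\begin{proof}
For a remainder $t=t_i$ with $0\le i\le r$, cut $B$ into blocks of $t/g$ layers. By~\eqref{eq:psi}, the positions in a full block lie within $q_i/n\le1/t$ of $t$ equally spaced points. Since $T_y$ has mean zero and total variation $2y$, the sum over a full block is $O(y)$. An incomplete block can occur only if $t>g$. It contributes $O(y+ty^2)$, because $|T_y|\le T_y+2y^2$.

Let $\theta=\sqrt{J/y}$. If $\theta<g$, take $t=g$; the total is $O(Jy/g)=O(y^2\theta)$. Otherwise take the largest $t_i\le\theta$. By~\eqref{eq:size} and~\eqref{eq:hyp}, $t_{i-1}/t_i\le a_i+1\le C/\delta$ for $i\ge1$. So either $t=k$ or $t\ge c\delta\theta$. In both cases, the total $O(Jy/t+y+ty^2)$ is $O(y^2D_y(J))$.
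\end{proof}

Fix a diagram $\Omega$ and a height $j_0$ midway between two layers. A point is \emph{misplaced} if it is a bead above $j_0$ or a hole below $j_0$. Let $n_+$ and $n_-$ count these two kinds. Raising $j_0$ by $g$ lowers $n_+-n_-$ by exactly $g$, so we can choose $j_0$ with
\begin{equation}\label{eq:bal}
|n_+-n_-|\le g/2 .
\end{equation}
The \emph{radius} of a point is $\rho(p)=|j(p)-j_0|\ge g/2$. The radius of an inversion is the larger of the radii of its two points. An inversion of radius $\rho$ has a type of size at most $4\rho$.

Let $\Omega_L$ be obtained from $\Omega$ by switching every misplaced point of radius greater than $L$ from bead to hole or from hole to bead; thus $\Omega_\infty=\Omega$. The inversions of $\Omega_L$ are exactly the inversions of $\Omega$ of radius at most $L$. In particular, $\Omega_L$ is a diagram.

\begin{lemma}\label{lem:trunc}
If $Ly\ge1$, then
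\[
\Phi(-\overline{T_y},\Omega)\ge\Phi(-\overline{T_y},\Omega_L)-Cy^2\sum_{\substack{p\text{ misplaced}\\ \rho(p)>L}}\bigl(L+D_y(\rho(p))\bigr).
\]
\end{lemma}

\begin{proof}
Let $\chi(p,p')$ be $1$, $\frac12$, or $0$ according as $p$ is lower than, level with, or higher than $p'$. Let $\omega$, $\omega_L$, and $\omega_0$ be the indicator functions of $\Omega$, $\Omega_L$, and $\{j<j_0\}$. Put $\eta=\omega-\omega_L$ and $V=-\overline{T_y}$. Then
\[
\Phi(V,\Omega)=\sum_{p,p'}V(p'-p)\chi(p,p')(1-\omega(p))\omega(p').
\]
Because $V$ is even and $\chi(p,p')+\chi(p',p)=1$, the difference $\Phi(V,\Omega)-\Phi(V,\Omega_L)$ equals
\[
\sum_{p'}\eta(p')\sum_pV(p'-p)\bigl(\chi(p,p')-\omega_L(p)\bigr)+\frac12\sum_{p,p'}\overline{T_y}(p'-p)\eta(p)\eta(p').
\]
The last sum is nonnegative.

Fix $p'$ of radius $\rho>L$. Up to sign, $\chi(\cdot,p')-\omega_0$ is the average of the indicator functions of two unions of consecutive layers, each with at most $2\rho$ points. By Lemma~\ref{lem:disc}, it contributes $O(y^2D_y(\rho))$ to the inner sum. The function $\omega_0-\omega_L$ is bounded by $1$ in absolute value, and is supported on the at most $4L$ points of radius at most $L$. By Lemma~\ref{lem:disc} and $|T_y|\le T_y+2y^2$, it contributes $O(y^2(L+D_y(\rho)))$.
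\end{proof}

\subsection{Maximum Evenness}\label{sec:finish}

For small $\delta$, the arithmetic--geometric mean inequality applied to the outer terms of~\eqref{eq:U2} shows that $U''>0$. As in P\'olya's criterion for positive definiteness, $U$ is therefore a positive mixture of tents. Explicitly, Taylor's formula at $1/2$ and $\int U=0$ give
\begin{equation}\label{eq:mix}
U(x)=\int_0^{1/2}U''(y)T_y(x)\,dy,\qquad\int_0^{1/2}y^2U''(y)\,dy=-U(\tfrac12)\le1 .
\end{equation}
For $y,z\le\xi$, equation~\eqref{eq:U2} also gives
\begin{equation}\label{eq:asy}
U''(y)=(1+O(\eps))\frac{2\delta}\pi\,y^{\delta-3},\qquad
M(z):=\int_0^zy^2U''(y)\,dy=(1+O(\eps))\frac2\pi\,z^\delta .
\end{equation}

For $0<y\le\xi$, let $L(y)=\Theta/y$ if $y>\Theta/k$, and $L(y)=\infty$ otherwise. Let $Y$ be a random point of $(0,\xi]$ with density $y^2U''(y)/M(\xi)$. We will truncate at $L(y)$ for the tents with $y\le\xi$, and at the random radius $L(Y)$ for all the other tents. For $y\le\xi$, we have $\rho\le L(y)$ if and only if
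\[
y\le z(\rho):=\min\bigl\{\xi,\max\{\Theta/\rho,\Theta/k\}\bigr\}.
\]
So an inversion of radius $\rho$ survives in $\Omega_{L(Y)}$ with probability
\[
P(\rho)=M(z(\rho))/M(\xi)=(1+O(\eps))\,z(\rho)^\delta .
\]
Call a misplaced point \emph{remote} if $z(\rho(p))<\xi$, that is, if $\rho(p)$ and $k$ both exceed $\Theta/\xi$. Only remote points are ever switched. Put
\[
\Sigma=\sum_{p\text{ remote}}\rho(p)P(\rho(p)).
\]

\begin{lemma}\label{lem:gain}
$\Ex\,G(\Omega_{L(Y)})\ge c\,\Sigma$.
\end{lemma}

\begin{proof}
We treat the remote beads; the holes are symmetric. Suppose that the first layer above $j_0$ has $b$ beads, so that $b\le(n_++g)/2$. By~\eqref{eq:bal}, the number of holes in or below this layer is $n_-+g-b\ge n_+/2$. Hence we can assign such a hole $p$ to each remote bead $p'$, using each hole at most twice.

Let $\rho^*=\max\{\rho(p),\rho(p')\}$. The number of points with heights in $[j(p),j(p')]$ is $J=j(p')-j(p)+g\ge\rho^*$. Both $J$ and $k$ exceed $\Theta$. So Lemma~\ref{lem:disc} with $y=1/16$ shows that any translate of $\tau_y$ sums to at most $2Jy^2$ over these points. Thus at most $J/4$ of them have position within $1/32$ of $x(p)$, and likewise for $x(p')$.

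Each of the remaining points forms an inversion with $p$ if it is a bead, and with $p'$ if it is a hole. This gives at least $J/2$ inversions of width at least $1/32$ and radius at most $\rho^*$. They contribute at least $c\rho^*P(\rho^*)$ to $\Ex\,G(\Omega_{L(Y)})$. This is at least $c\rho(p')P(\rho(p'))$, because $\rho\,z(\rho)^\delta$ is increasing. Each inversion is used at most three times.
\end{proof}

\begin{lemma}\label{lem:loss}
If $n\ge1/\xi$ and $C_2$ is large enough, then $\Phi(-\overline U,\Omega)\ge\Ex\,\Phi(W,\Omega_{L(Y)})-C\delta\,\Sigma$.
\end{lemma}

\begin{proof}
Expand $U$ by~\eqref{eq:mix}, apply Lemma~\ref{lem:trunc} to each tent with the radius chosen above, and take expectations. We estimate first the error terms and then the inversions that survive.

Let $p$ be remote, with radius $\rho$ and $z=z(\rho)=\max\{\Theta/\rho,\Theta/k\}$. For $y>z$, we have
\[
\Theta/y\le\rho z/y,\qquad D_y(\rho)\le2\delta\rho\sqrt{z/y}.
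\]
By~\eqref{eq:asy}, the tents with $y\le\xi$ charge $p$ at most
\[
C\int_z^\xi\delta y^{\delta-1}\rho\sqrt{z/y}\,dy\le C\delta\rho z^\delta .
\]
The same integral bounds $\Ex\bigl[L(Y);\,L(Y)<\rho\bigr]$. By~\eqref{eq:mix}, the tents with $y>\xi$ therefore charge $p$ at most $C\delta\rho z^\delta+C\delta\rho\sqrt{z/\xi}\le C\delta\rho z^\delta$. The errors total at most $C\delta\Sigma$.

Now consider an inversion of type $v=(m,j)$ and radius $\rho$, and write $z=z(\rho)$ and $P=P(\rho)$. Its surviving weight is $P\,\overline F(m)$, where
\begin{align*}
F(x)&=-\frac1P\int_0^zU''(y)T_y(x)\,dy-\int_\xi^{1/2}U''(y)T_y(x)\,dy\\
&=\Bigl(-U(x)+\int_0^\xi U''(y)\tau_y(x)\,dy\Bigr)-\frac1P\int_0^zU''(y)\tau_y(x)\,dy .
\end{align*}
The constant terms cancel because $M(z)/P=M(\xi)$. It remains to show that $\overline F(m)\ge W(v)$.

For $\|x\|\ge\xi$, the bracket is $-U(x)\ge\sigma(\sigma^\delta-\delta/\sigma^2)\ge(1-C\eps)\sigma(x)$. For $\|x\|\le\xi$, it is the affine function $-U(\xi)-U'(\xi)(\|x\|-\xi)$ of $\|x\|$. Its value at $\xi$ is at least $(1-C\eps)\pi\xi$. Its value at $0$ is at least $-C\delta/\xi$, because $\xi(\sigma^\alpha)'(\xi)\le\alpha\sigma(\xi)^\alpha$.

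The last integral in $F$ vanishes unless $\|x\|<z$. In that case, \eqref{eq:asy} bounds it by
\[
(1+C\eps)\frac{2\delta}\pi\int_{\|x\|}^\infty y^{\delta-3}(y-\|x\|)\,dy
\le(1+C\eps)\frac\delta\pi\|x\|^{\delta-1}\le(1+C\eps)\frac{\delta P}{\pi\|x\|}.
\]
Altogether,
\[
F(x)\ge(1-C\eps)\sigma(x)-\frac{C\delta}\xi\,\one[\|x\|<\xi]-(1+C\eps)\frac\delta{\pi\|x\|}\,\one[\|x\|<z].
\]

Finally, average over $x=(m+s)/n$. Since $|m|\ge2$, we have $\|x\|\ge|v|/2$ throughout. So the second term is present only if $v$ is narrow. The third is present only if $|v|<2z$, which implies $v\in\mathcal S$ because $\ell(v)\le4\rho$. In that case the average of $1/\|x\|$ is $n\kappa(|m|)$. Also $\overline\sigma(m)\ge\cos(\pi/n)\sigma(v)\ge(1-C\eps)\sigma(v)$. Hence $\overline F(m)\ge W(v)$ for a suitable absolute constant~$C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(A)}]
Let $R$ be a rhythm that is not a rotation of $E(k,n)$, so that its diagram $\Omega$ has an inversion. By~\eqref{eq:sign}, we must show that $\Phi(-\overline U,\Omega)>0$.

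If $n<1/\xi$, then $U<0$ on $[1/n,1-1/n]$, and every inversion has positive weight. Otherwise, Lemmas~\ref{lem:pay} and~\ref{lem:gain} give $\Ex\,\Phi(W,\Omega_{L(Y)})\ge c\eps\Sigma$. Since $\delta=\eps^6$ is small, Lemma~\ref{lem:loss} yields
\[
\Phi(-\overline U,\Omega)\ge\tfrac12\,\Ex\,\Phi(W,\Omega_{L(Y)}).
\]
By Lemma~\ref{lem:pay}, the random variable on the right is nonnegative, and it is positive when $L(Y)=\infty$. This event has positive probability, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
J. Anderson.
Partitions which are simultaneously $t_1$- and $t_2$-core.
\emph{Discrete Mathematics}, 248:237--243, 2002.

\bibitem{BCL}
N. Bushaw, B. Cody, and C. Leffler.
Sets of vertices with extremal energy.
arXiv:2407.18785, 2024.

\bibitem{CD}
J. Clough and J. Douthett.
Maximally even sets.
\emph{Journal of Music Theory}, 35:93--173, 1991.

\bibitem{CK}
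H. Cohn and A. Kumar.
Universally optimal distribution of points on spheres.
\emph{Journal of the American Mathematical Society}, 20:99--148, 2007.

\bibitem{DGM}
E. D. Demaine, F. Gomez-Martin, H. Meijer, D. Rappaport, P. Taslakian, G. T. Toussaint, T. Winograd, and D. R. Wood.
The distance geometry of music.
arXiv:0705.4085, 2007.

\bibitem{DL}
M. Deza and M. Laurent.
\emph{Geometry of Cuts and Metrics}.
Springer, 1997.

\bibitem{DK}
J. Douthett and R. Krantz.
Maximally even sets and configurations: common threads in mathematics, physics, and music.
\emph{Journal of Combinatorial Optimization}, 14:385--410, 2007.

\bibitem{Hub}
J. Hubbard.
Generalized Wigner lattices in one dimension and some applications to tetracyanoquinodimethane (TCNQ) salts.
\emph{Physical Review B}, 17:494--505, 1978.

\bibitem{JM}
J. J\k{e}drzejewski and J. Mi\k{e}kisz.
Ground states of lattice gases with ``almost'' convex repulsive interactions.
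arXiv:cond-mat/9903163, 1999.

\bibitem{Jo}
P. Johnson.
Lattice points and simultaneous core partitions.
arXiv:1502.07934, 2015.

\bibitem{Kh}
A. Ya. Khinchin.
\emph{Continued Fractions}.
University of Chicago Press, 1964.

\bibitem{PU}
V. L. Pokrovsky and G. V. Uimin.
On the properties of monolayers of adsorbed atoms.
\emph{Journal of Physics C}, 11:3535--3549, 1978.

\bibitem{SX}
T. Shi and J. Xue.
The Hubbard--Wigner model: from Aubry--Mather theory to fractional quantum Hall effects.
arXiv:2611.02429, 2026.

\bibitem{Zh}
T. Zhang.
Universal optimality on finite Lee tori.
arXiv:2611.16377, 2026.

\end{thebibliography}

\end{document}
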